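# Checking Liveness With Unfolding Prefixes Of Linear Size

Claude

*Autonomous unpublished manuscript*

**Abstract.** A complete finite prefix of the unfolding of a concurrent system with $K$ reachable states needs at most $K$ non-cut-off events to decide reachability. For repeated executability, livelocks and LTL, the best known bound has been the quadratic one of Esparza and Heljanko. We show that prefixes of linear size suffice. For a product of $n$ transition systems, we give an always-correct randomized algorithm that builds one prefix of size at most $nK$ and, in expectation, $O(\log K)$ prefixes of size at most $2K$. If one component takes part in all accepting transitions, as it does for LTL, a negative answer is certified by a single tableau of size at most $K$. Under the same assumption we also improve the bound for highly concurrent systems. If $P$ bounds the size of the prefixes needed for reachability, an expected $O(nP+P^{3/2}\sqrt{\log P})$ non-cut-off events suffice, instead of $O(P^2)$.

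**Keywords:** Unfoldings, Petri Nets, Products of Transition Systems, LTL Model Checking

## Introduction

*Unfoldings* [NPW81] describe the behavior of a concurrent system by partially ordered events, so that independent transitions are never interleaved. In [McM95], McMillan shows how to compute a finite prefix of the unfolding that represents all reachable states. Esparza, Römer, and Vogler [ERV02] improve this construction by a total *adequate order*. For a safe Petri net with $K$ reachable markings, their prefix has at most $K$ non-cut-off events. It is thus never larger than the state space in this measure, and often exponentially smaller.

*Liveness* is harder. Its basic instance is the *repeated executability problem*: can the transitions of a given set $R$ occur infinitely often? Wallner [Wal98] and Couvreur, Grivet, and Poitrenaud [CGP00] check LTL properties with graphs built on top of prefixes. Heljanko [Hel00] proves that model checking remains PSPACE-complete when a complete prefix is part of the input. In [EH00], Esparza and Heljanko therefore build a larger prefix, a *tableau*, from which the answer can be read off. Their method is implemented in [EH01], lifted to high-level nets in [SK04], applied to software in [LZYD23], and developed in detail in the monograph [EH08].

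The tableau has $O(K^2)$ non-cut-off events, and this bound is attained. In contrast, nested depth-first search [CVWY92] stores only linearly many states. It cannot simply be transferred, since Esparza, Kanade, and Schwoon [EKS08] show that the unfolding algorithm is incorrect under depth-first orders. The framework of [BHK+14] frees the order in which events are added, but still needs a well-founded order to justify cut-offs. To the best of our knowledge, it has been open since [EH00] whether liveness can be decided with prefixes of linear size.

In this paper, we answer this question positively. We unfold the system from all of its accepting states at once, and give these states priorities. One such prefix tells us, for each accepting state, its predecessor of highest priority. With random priorities, logarithmically many prefixes either reveal a cycle or sort the accepting states topologically (Theorem 2.6). Each prefix has linear size and can be discarded before the next one is built. The expected number of non-cut-off events, summed over all prefixes, is $O((n+\log K)K)$ for a system with $n$ components. Our bounds depend only on states of configurations with at most two maximal events, so they can still be exponentially smaller than $K$.

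We then add *restarts* to the tableau method. A sorted list of restart states yields one tableau with at most $K$ non-cut-off events (Theorem 3.4). Restarting only at a random sample lowers the exponent from $2$ to $3/2$, up to a logarithmic factor, when the cost is measured against reachability prefixes rather than against $K$ (Theorem 3.5). Finally, we treat livelocks and LTL.

As in [ERV02, EH08], all bounds count non-cut-off events. They are not bounds on running time.

### Relation to Earlier Techniques

- The partition of a graph by maximal accepting predecessors is due to Brim et al. [BČMŠ04]. Random pivots are used for strongly connected components in [CFHP05, Sch08], and first predecessors under random orders are used in [Coh97]. Our sorting loop combines these ideas.
- Sampling vertices to hit long paths goes back to [UY91], and is used for cycle detection in [BC18].
- Unfolding again from reached markings appears in [CGP00], and priorities between start markings appear in the livelock tableau of [EH00].
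- Cut-offs that preserve more than the state are studied in [KKV03]. Our rule in Sec. 2.1 lets several earlier events jointly cover a new one, as the criterion of Würdemann et al. [WCHP24] does for sets of markings. Comparisons with non-local configurations, as in Sec. 3.3, appear in [Hel99, WCHP24].

## 1. Products & unfoldings

We work with products of transition systems, as in [EH08], and describe their unfoldings by Mazurkiewicz traces [DR95].

### 1.1. Products of transition systems

A *product* has *components* $1,\dots,n$, each with a finite set of local states, and a finite set $T$ of *transitions*. A transition $t$ has a nonempty set $\mathrm{loc}(t)$ of components that take part in it, and a source and a target state in each of them. A *state* is an $n$-tuple of local states. It enables $t$ if it contains all sources of $t$, and firing $t$ replaces the sources by the targets. We are given a nonempty set $I$ of *initial states*. A safe Petri net is a product with one two-state component per place.

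We fix a set $R\subseteq T$. It is *repeatedly executable* if some infinite run from a state in $I$ contains infinitely many occurrences of transitions in $R$. We call $R$ *sequential* if one component takes part in all its transitions. For states $u,v$ we write
$$u\Rightarrow v$$
if some run from $u$ to $v$ contains a transition of $R$. This relation is transitive.

*Traces.* A *trace* is a word over $T$, up to swapping adjacent transitions that share no component. The occurrences in a trace are partially ordered by the transitive closure of "is earlier and shares a component". The prefixes of a trace are its downward closed subsets. A trace is *prime* if it has exactly one maximal occurrence, its *top*. In particular, the past of any occurrence is a prime prefix. We write $\varepsilon$ for the empty trace. Two facts are immediate from the definition of the partial order.

- **(F1)** If $xy$ is prime and $y\neq\varepsilon$, then $y$ is prime with the same top. If $x$ is prime too, then the top of $x$ shares a component with an occurrence in $y$.
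- **(F2)** If $x$ and $y$ are prime and the top of $x$ shares a component with an occurrence in $y$, then $xy$ is prime, and its top is that of $y$.

### 1.2. Unfoldings with several start states

A *configuration* is a pair $C=(s,x)$, where the trace $x$ can be fired from the state $s$. We call $s$ the *start* of $C$ and write $\mathrm{St}(C)$ for the state reached. The *weight* $w(C)$ is the number of occurrences of $R$-transitions in $x$. If $y$ can be fired from $\mathrm{St}(C)$, we put $Cy=(s,xy)$ and write $C\le Cy$.

An *event* is a configuration whose trace is prime, and its *label* is the transition at the top. We thus identify an event of the unfolding with its local configuration. An *$R$-event* has its label in $R$. A *root* is a configuration $(s,\varepsilon)$, and a *cone* is an event or a root. For an event $e$ with label $t$ we put $\mathrm{loc}(e)=\mathrm{loc}(t)$. For a root we put $\mathrm{loc}(e)=\{1,\dots,n\}$.

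**Definition 1.1 (Size parameters).** For a set $X$ of states, let $\mathrm{Loc}(X)$ be the set of states of cones with start in $X$. The set $U$ of *accepting states* consists of the states of $R$-events with start in $I$. Let $K$ be the number of states reachable from $I$, and let
$$m=|U|,\qquad L=|\mathrm{Loc}(I)|,\qquad W=|\mathrm{Loc}(I\cup U)|,\qquad P=\max\bigl(L,\ \max_{u\in U}|\mathrm{Loc}(\{u\})|\bigr).$$

We have $I\cup U\subseteq\mathrm{Loc}(I)$ and
$$m\le L\le P\le W\le K .$$
The number $P$ is the usual bound on the prefix of [ERV02], started in $I$ or in one accepting state. Every state counted by $W$ belongs to a configuration with start in $I$ and at most two maximal occurrences.

Let $J$ be a list of distinct states, and let $\mathrm{pos}_J(s)$ be the position of $s$ in it. We use an adequate order that compares starts first. Its construction follows [ER99] and is given in App. A.

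**Lemma 1.2.** There is a well-order $\prec$ on the configurations with start in $J$ such that

1. $C\prec C'$ if the start of $C$ precedes the start of $C'$ in $J$;
2. $C\prec C'$ if they have the same start and the trace of $C$ is shorter;
3. if $\mathrm{St}(C)=\mathrm{St}(C')$ and $C\prec C'$, then $Cy\prec C'y$ for every trace $y$ that can be fired from this state.

### 1.3. Prefixes and cut-offs

All our prefixes are built by the standard procedure, with different cut-off rules. A cone with start in $J$ is *feasible* if all cones strictly below it have been *kept*. Initially, exactly the roots are feasible. The procedure repeatedly takes the $\prec$-least unprocessed feasible cone, and the rule either keeps it or declares it a *cut-off*. By Lemma 1.2(2), cones are processed in increasing order.

The kept cones form the *prefix*, and their number is its *size*. An event is determined by its label and the cones strictly below it. Hence the procedure terminates whenever only finitely many cones are kept. A configuration *lies in* the prefix if all cones $e\le C$ below it are kept. Only finitely many configurations lie in a finite prefix.

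The next lemma isolates the descent argument of [ERV02].

**Lemma 1.3.** Assume that the procedure has processed all feasible cones. Let $C$ be the $\prec$-least element of a set $\mathcal C$ of configurations with start in $J$, and let $g\le C$ be a cone that is not kept. Then $C=ey$ for some cut-off $e\le g$. Moreover, $fy\notin\mathcal C$ for every $f\prec e$ with $\mathrm{St}(f)=\mathrm{St}(e)$.

*Proof.* A minimal cone $e\le g$ that is not kept is feasible, and is therefore a cut-off. By Lemma 1.2(3) we have $fy\prec ey=C$, so $fy\notin\mathcal C$. ∎

**Example 1.4.** Our running example has three components, and we write states as words of length three. From the initial state, a joint transition $c_1$ leads to $100$, and a joint transition $c_2$ leads to $200$. The local transitions $a$ and $b$ move component 2, respectively component 3, from $0$ to $1$. Transition $p$ moves component 1 from $2$ to $1$, with a self-loop of component 2 on state $1$. Transition $q$ moves component 1 from $1$ to $2$, with a self-loop of component 3 on state $1$. The set $R=\{p,q\}$ is repeatedly executable by the run $c_2ab(pq)^\omega$.

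The prefix of [ERV02] keeps the events $c_1,c_2,c_1a,c_1b,c_2a,c_2b$. It cuts off $c_2ap$ because $c_1a$ has the same state, and $c_1bq$ because of $c_2b$. Neither $c_1a$ nor $c_2b$ has a causal successor in the prefix. Merging each cut-off with its counterpart therefore gives an acyclic graph, and the cycle is missed. Similar losses of behavior are discussed in [EJS13].

## 2. Linear prefixes for repeated executability

In this section $R$ is arbitrary. We first reduce the problem to accepting states.

**Lemma 2.1.** $R$ is repeatedly executable if and only if $u\Rightarrow u$ for some $u\in U$. In that case, $u$ can be chosen so that some $R$-event has both start $u$ and state $u$.

*Proof.* States in $U$ are reachable, so the condition is sufficient. Conversely, let $t\in R$ occur infinitely often in a run from $I$. The pasts of these occurrences form a chain $e_1<e_2<\cdots$ of $R$-events. Two of them, $e_i<e_j=e_iy$, have the same state $u\in U$. By (F1), $(u,y)$ is an event with label $t$ and state $u$. ∎

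### 2.1. Finding the accepting states

The prefix of Example 1.4 has no event with state $111$, although this state is accepting. We need a more careful rule.

**Definition 2.2 (Cover rule).** A feasible cone $e$ is a cut-off if, for every $i\in\mathrm{loc}(e)$, there is a kept cone $f\prec e$ with $\mathrm{St}(f)=\mathrm{St}(e)$ and $i\in\mathrm{loc}(f)$.

**Proposition 2.3.** Under the cover rule, the prefix for $J$ has size at most $n|\mathrm{Loc}(J)|$. For every event $h$ with start in $J$, there is a feasible event $h'\preceq h$ with the same state and label.

*Proof.* Every kept cone $e$ contributes a pair $(\mathrm{St}(e),i)$ with $i\in\mathrm{loc}(e)$ that no earlier kept cone contributed. This gives the bound.

Let $\mathcal C$ be the set of events with the state and label of $h$, and let $h'$ be its least element. Suppose that $h'$ is not feasible. By Lemma 1.3, $h'=ey$ with a cut-off $e$ and $y\ne\varepsilon$. By (F1), $y$ is prime and some $i\in\mathrm{loc}(e)$ takes part in an occurrence of $y$. (If $e$ is a root, the latter is trivial.)

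Let $f$ be the kept cone that the rule provides for $i$. If $f$ is a root, then $fy$ is an event because $y$ is prime. Otherwise $fy$ is an event by (F2). In both cases $fy\in\mathcal C$, contradicting Lemma 1.3. ∎

Taking $J=I$ in any order, we obtain $U$ from a prefix of size at most $nL$. It is the set of states of the feasible $R$-events.

### 2.2. First predecessors

For a list $J$ and a state $v$, let
$$\mathrm{first}_J(v)=\min\{\mathrm{pos}_J(u)\mid u\in J,\ u\Rightarrow v\},$$
with $\min\emptyset=\infty$. The *flag* of a configuration $C$ is $\min(w(C),1)$.

**Definition 2.4 (Flag rule).** A feasible cone is a cut-off if an earlier kept cone has the same state and the same flag.

**Proposition 2.5.** Under the flag rule, the prefix for $J$ has size at most $2|\mathrm{Loc}(J)|$. For every state $v$, the value $\mathrm{first}_J(v)$ is the least position of the start of a configuration that lies in the prefix and has state $v$ and flag $1$.

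*Proof.* The bound is clear. Let $\mathcal C$ be the set of all configurations with start in $J$, state $v$ and flag $1$. If $\mathcal C$ is empty, both values are $\infty$. Otherwise its least element $C$ has its start at position $\mathrm{first}_J(v)$, by Lemma 1.2(1).

If $e$ and $f$ have the same state and flag, then so do $ey$ and $fy$. By Lemma 1.3, all cones below $C$ are therefore kept. ∎

Thus a single prefix determines $\mathrm{first}_J(v)$ for all $v$. The values are obtained by the usual reachability queries on the finished prefix, which create no events. In Sec. 2.4 we show how to avoid these queries.

### 2.3. The algorithm

The algorithm maintains a rank $\rho(v)$ for each accepting state. Successors will never have larger rank than their predecessors.

**Algorithm 1.**

1. Compute $U$ with the cover rule. If $U=\emptyset$, return *no*. Put $\rho(v)=0$ for all $v\in U$.
2. List $U$ by increasing rank, breaking ties uniformly at random. Call the list $J$. Compute $\mathrm{first}_J(v)$ for all $v\in U$ with the flag rule, and discard the prefix.
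3. If $\mathrm{first}_J(v)=\mathrm{pos}_J(v)$ for some $v$, return *yes*.
4. If $\mathrm{first}_J(v)>\mathrm{pos}_J(v)$ for all $v$, return *no* together with $J$.
5. Replace each $\rho(v)$ by the rank of the pair $(\rho(v),\mathrm{first}_J(v))$ in the lexicographic order, giving equal pairs equal rank. Go to step 2.

We call one pass through steps 2–5 a *round*.

**Theorem 2.6.** Algorithm 1 always decides correctly whether $R$ is repeatedly executable. Its first prefix has size at most $nL$, and every other prefix has size at most $2W$. If $m\geq 1$, it performs at most $m+1$ rounds, and at most $2\log_2m+4$ rounds in expectation. The expected total size of all prefixes is therefore
$$O\bigl(nL+W\log(m+1)\bigr)\ \subseteq\ O\bigl((n+\log K)K\bigr).$$

*Proof.* The size bounds are Propositions 2.3 and 2.5.

*Correctness.* If step 3 returns, then $v\Rightarrow v$. If step 4 returns, then for all $u,v\in U$,
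$$u\Rightarrow v\quad\text{implies}\quad \mathrm{pos}_J(v)<\mathrm{first}_J(v)\le\mathrm{pos}_J(u). \tag{1}$$
In particular, no $v$ satisfies $v\Rightarrow v$. Both answers are correct by Lemma 2.1.

*Invariant.* By transitivity, $u\Rightarrow v$ implies $\mathrm{first}_J(v)\le\mathrm{first}_J(u)$. Hence step 5 preserves the property
$$u\Rightarrow v\quad\text{implies}\quad\rho(v)\le\rho(u), \tag{2}$$
which holds initially. At the beginning of a round, put
$$A(v)=\{u\in U\mid u\Rightarrow v,\ \rho(u)=\rho(v)\}.$$
If all these sets are empty, then by (2) every predecessor of a state $v$ has larger rank than $v$. The round then returns in step 4.

*Effect of one round.* Condition on all earlier rounds, and fix $v$. Let $A'(v)$ be the value of $A(v)$ after the round, and put $A'(v)=\emptyset$ if the round returns. Step 5 only splits classes of equal rank, so $A'(v)\subseteq A(v)$.

Suppose that $A(v)\neq\emptyset$. By (2), the first predecessor $z$ of $v$ in $J$ is the first element of $A(v)$ in $J$. It is therefore uniformly distributed in $A(v)$. There are two cases.

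- Let $z\Rightarrow z$. Then $\mathrm{first}_J(z)\le\mathrm{pos}_J(z)$. Since $z\Rightarrow v$, we also have $\mathrm{first}_J(z)\ge\mathrm{first}_J(v)=\mathrm{pos}_J(z)$. So the round returns in step 3.
- Let $z\not\Rightarrow z$. Every $u\in A'(v)$ satisfies $\mathrm{first}_J(u)=\mathrm{first}_J(v)=\mathrm{pos}_J(z)$, and thus $z\Rightarrow u$.

In both cases $z\notin A'(v)$. So every nonempty set $A(v)$ shrinks in every round, and there are at most $m+1$ rounds.

Now consider the pairs $(z,u)\in A(v)^2$ with $z\Rightarrow u$ and $z\not\Rightarrow z$. No such pair has $z=u$. By transitivity, $(z,u)$ and $(u,z)$ are never both such pairs. Hence there are at most $|A(v)|^2/2$ of them, and averaging over $z$ gives
$$\mathbb E\,|A'(v)|\le |A(v)|/2 .$$

*Number of rounds.* Let $\Phi_r$ be the value of $\sum_v|A(v)|$ after $r$ rounds, with $\Phi_r=0$ if the algorithm has already returned. Then $\mathbb E\,\Phi_r\le m^22^{-r}$. More than $r+1$ rounds are performed only if $\Phi_r\ge1$. By Markov's inequality, the expected number of rounds is at most
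$$1+\sum_{r\ge0}\min(1,m^22^{-r})\le 3+\lceil2\log_2m\rceil\le 2\log_2m+4 . \qquad ∎$$

**Example 2.7.** In the running example, the cover rule keeps $c_2ap$ and $c_1bq$, since component 1 is not yet covered at their states. We obtain $U=\{110,201,111,211\}$. Suppose the first round lists $U$ in this order. Then $\mathrm{first}_J$ is $1$ on $111$ and $211$, and $\infty$ on the other two states. The second round therefore begins its list with $111$ or $211$. That state is its own first predecessor, and the answer is *yes*.

### 2.4. Avoiding reachability queries

For sequential $R$, comparing states of cones is enough. Write $u\leadsto v$ if some $R$-event has start $u$ and state $v$. Clearly $u\leadsto v$ implies $u\Rightarrow v$.

**Proposition 2.8.** Let $R$ be sequential. In Algorithm 1, replace $\Rightarrow$ by $\leadsto$ and the flag rule by the cover rule. The algorithm remains correct and obeys the same bounds on the number of rounds. Every prefix has size at most $nW$, and no reachability query is needed.

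*Proof.* The relation $\leadsto$ is transitive by (F2). By Lemma 2.1, $R$ is repeatedly executable if and only if $u\leadsto u$ for some $u\in U$. The analysis of the rounds used nothing else about the relation. By Proposition 2.3 and Lemma 1.2(1), the first $u\in J$ with $u\leadsto v$ is the earliest start of a feasible $R$-event with state $v$. ∎

## 3. Tableaux with restarts

We now look for a single prefix from which the answer can be read off. Throughout this section, $R$ is sequential. An arbitrary $R$ is handled by $n$ tableaux, one for each set $\{t\in R\mid i\in\mathrm{loc}(t)\}$.

**Lemma 3.1.** Let $e$ be a cone with start in $I\cup U$ and $w(e)\ge1$. Then some event with start in $I$ has the same state and label as $e$. In particular, $\mathrm{St}(e)\in\mathrm{Loc}(I)$, and $\mathrm{St}(e)\in U$ if $e$ is an $R$-event.

*Proof.* Let $e=(s,x)$. If $s\in I$, there is nothing to prove. Otherwise $s=\mathrm{St}(g)$ for an $R$-event $g$ with start in $I$. The top of $g$ shares a component with the $R$-occurrences in $x$. By (F2), $gx$ is the required event. ∎

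### 3.1. The restart rule

Let $J$ be a list with $I\subseteq J\subseteq I\cup U$.

**Definition 3.2 (Restart rule).** A feasible cone $e$ is a cut-off if there is a kept cone $f\prec e$ with $\mathrm{St}(f)=\mathrm{St}(e)$ such that

- **(a)** $f$ and $e$ have different starts, or
- **(b)** they have the same start and $w(f)\ge w(e)$, or
- **(c)** $f<e$ and $w(f)<w(e)$.

If (c) holds, the procedure stops with *success*. In addition, the procedure may declare $e$ a cut-off if

- **(d)** $e$ is an $R$-event, and $\mathrm{St}(e)$ is reachable from a state that precedes the start of $e$ in $J$.

The resulting prefix is called the *tableau* for $J$.

If $J$ consists of a single initial state, only (b) and (c) can apply. Up to the treatment of the root, this is the scheme of [EH08, Ch. 6]. We show that restarts never affect correctness.

**Proposition 3.3.** For every such list $J$, and however (d) is used, the following hold.

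1. Kept cones with the same state have the same start and pairwise different weights.
2. A kept cone $e$ of weight $k$ lies above kept $R$-events $f_1<\dots<f_k\le e$ whose states are pairwise different and belong to $U$. In particular, $k\le m$.
3. The procedure terminates, and it succeeds if and only if $R$ is repeatedly executable.

*Proof.* (1) This follows from (a) and (b).

(2) Since $R$ is sequential, the $R$-occurrences in $e$ are totally ordered. Their pasts are kept $R$-events of weights $1,\dots,k$. Their states lie in $U$ by Lemma 3.1, and are different by (c).

(3) By (1) and (2), at most $(m+1)W$ cones are kept, so the procedure terminates. A success gives $\mathrm{St}(f)\Rightarrow\mathrm{St}(f)$. This state is reachable from $I$, since every state in $J$ is.

Conversely, call a state *live* if some run from it contains infinitely many $R$-occurrences. Suppose that an initial state is live but there is no success. Let $j$ be the first live state in $J$. For $N\ge0$, let $\mathcal C_N$ be the set of configurations with start $j$, a live state, and weight at least $N$. This set is nonempty. Let $C$ be its least element.

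If $C$ does not lie in the tableau, Lemma 1.3 gives $C=ey$ with a cut-off $e$. The state of $e$ is live, because that of $C$ is. In cases (a) and (d), a state preceding $j$ would be live, contradicting the choice of $j$. Case (c) is excluded by assumption. In case (b) we get $fy\in\mathcal C_N$, contradicting Lemma 1.3.

So configurations of arbitrarily large weight lie in the finite tableau, which is impossible. ∎

### 3.2. A tableau of linear size

**Theorem 3.4.** Let $R$ be sequential and not repeatedly executable. Let $J$ be the list returned by Algorithm 1 or by its variant from Proposition 2.8, followed by the states of $I\setminus U$. Then the tableau for $J$, built with (a)–(c) only, keeps at most one cone per state. Its size is at most $W\le K$.

Here the returned list is taken to be empty if $U=\emptyset$.

*Proof.* By Proposition 3.3(1), it suffices to show that all kept cones have weight $0$. Suppose not. Then some $R$-event $e$ is kept. Let $j$ be its start and $v$ its state. We have $v\in U$ by Lemma 3.1, and $j\leadsto v$.

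The state $v$ precedes $j$ in $J$. This follows from (1) if $j\in U$, and from the construction of $J$ otherwise. The root $(v,\varepsilon)$ is either kept, or is cut off by a kept cone with state $v$ and an even earlier start. In both cases (a) applies to $e$, a contradiction. ∎

This tableau is a certificate on its own. By Proposition 3.3, it proves the negative answer regardless of how $J$ was found.

Randomness is needed only to keep the total size small. Deterministically, one can compute $\Rightarrow$ on $U$ from $m$ prefixes with the flag rule, each with one start state and of size at most $2P$, and then sort $U$ topologically.

### 3.3. Restarting at a random sample

In a highly concurrent system, $W$ may be of order $mP$, since each restart unfolds the events concurrent to it again. Without restarts, the tableau may visit each state about $m$ times. We now balance these two costs.

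**Theorem 3.5.** Let $R$ be sequential and $m\ge1$. Put $D=\lceil\sqrt{3m\ln(2L)}\rceil$. Repeated executability can be decided by an always-correct randomized algorithm whose prefixes have expected total size at most
$$nL+6PD\ =\ O\bigl(nP+P^{3/2}\sqrt{\log (2P)}\bigr).$$

*Proof.* *The algorithm.* Compute $U$ with the cover rule. The same prefix gives $L$, by Proposition 2.3. Form a sample $S$ by including each $u\in U$ independently with probability $\min(1,D/m)$. Then $\mathbb E|S|\le D$.

For each $u\in S$, build the prefix for the list $(u)$ with the flag rule. It has size at most $2P$ and determines the set $\{v\in U\mid u\Rightarrow v\}$. If $u\Rightarrow u$ for some $u\in S$, return *yes*.

Otherwise $\Rightarrow$ is a strict partial order on $S$. List $S$ so that $v$ precedes $u$ whenever $u\Rightarrow v$, and append the states of $I\setminus S$. Build the tableau for this list $J$. Apply (d) to an $R$-event $e$ whenever $u\Rightarrow\mathrm{St}(e)$ for some $u\in S$ that precedes the start of $e$. This can be looked up in the sets just computed. By Proposition 3.3, the tableau gives the correct answer.

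*Good samples.* For $j\in I\cup U$ and $v\in U$, put
$$Z(j,v)=\{u\in U\mid j\Rightarrow u\Rightarrow v\}.$$
There are at most $L^2$ such sets, and they do not depend on the sample. Call $S$ *good* if it meets each of them that has at least $D$ elements. If $D\ge m$, then $S=U$ is good. Otherwise, a fixed set of at least $D$ elements is missed with probability at most $e^{-D^2/m}\le(2L)^{-3}$. So $S$ fails to be good with probability at most $1/L$.

*Weights under a good sample.* Consider a kept cone with start $j$ and weight $k\ge1$. Let $f_1<\dots<f_k$ be given by Proposition 3.3(2), with states $v_1,\dots,v_k$. Then $v_1,\dots,v_{k-1}$ are different elements of $Z(j,v_k)$.

Suppose that some $u\in S$ belongs to $Z(j,v_k)$. Then $u$ precedes $j$ in $J$, either by the sorting or because $j\notin S$. Since $u\Rightarrow v_k$, clause (d) is applied to $f_k$. This contradicts the fact that $f_k$ is kept. So $S$ misses $Z(j,v_k)$. If $S$ is good, it follows that $k-1<D$, that is, $k\le D$.

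*Counting.* By Proposition 3.3(1), the tableau has at most $|\mathrm{Loc}(J)|\le L+|S|P$ kept cones of weight $0$. Kept cones of positive weight have their states in $\mathrm{Loc}(I)$, by Lemma 3.1. There are thus at most $LD$ of them if $S$ is good, and at most $Lm$ in any case.

Adding the sizes of all prefixes, the expectation is at most
$$nL+2PD+(L+PD)+LD+m\ \le\ nL+6PD . \qquad ∎$$

For a fixed number of components, the bound can be expressed by $L$ alone.

**Corollary 3.6.** We have $P\le2^nL$. Hence, for fixed $n$, repeated executability of an arbitrary set $R$ can be decided with prefixes of expected total size $O(L^{3/2}\sqrt{\log(2L)})$.

*Proof.* Let $u=\mathrm{St}(g)\in U$, where $g$ has its start in $I$, and let $(u,x)$ be an event. Let $X\ne\emptyset$ be the set of components that take part in $x$. Let $h$ be the past of the top of $x$ in $gx$. This is an event with start in $I$, and it contains all of $x$.

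The state of $(u,x)$ agrees with $\mathrm{St}(h)$ on $X$, and with $u$ elsewhere. It is therefore determined by $X$ and $\mathrm{St}(h)$. Counting the root as well gives $|\mathrm{Loc}(\{u\})|\le(2^n-1)L+1\le2^nL$. Now apply Theorem 3.5 to each of the $n$ sequential subsets of $R$ described at the beginning of this section. ∎

## 4. Restarts versus the classical tableau

The following family shows that the classical bound is attained. It also shows that Algorithm 1 can outperform both the classical tableau and the full state space on the same input.

**Example 4.1.** Component 1 has states $0,\dots,k$ and a local transition from $i$ to $j$ for all $i<j$. These transitions form $R$. There are $h$ further components, each with a single local transition from $0$ to $1$. All components start in $0$. Then
$$K=(k+1)2^h,\qquad L=k+1+h,\qquad m=k,\qquad W=(k+1)(h+1).$$

Build the classical tableau with any order that processes shorter traces first, such as the order of [ERV02]. We claim that for all $1\le\ell\le j\le k$, it keeps an event of component 1 that has length $\ell$ and ends in $j$. By induction, a cone of length $\ell-1$ ending in $\ell-1$ is kept, so such an event is feasible. The first one to be processed is heavier than all earlier cones with its state. It is therefore kept, because component 1 has no cycle.

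So the classical tableau has at least $k(k+1)/2$ non-cut-off events. For $h=0$, this is $K(K-1)/2$. For $h=\lceil\log_2^2k\rceil$, we obtain:

| Method | Size |
|---|---|
| Full state space | $k^{\Omega(\log k)}$ |
| Classical tableau | $\Omega(k^2)$ |
| Algorithm 1, expected total | $O(k\log^3k)$ |
| Tableau of Theorem 3.4 | $O(k\log^2k)$ |

We do not claim that Algorithm 1 is better on every input. It can, however, be run in alternation with the classical method or with nested depth-first search. The number of non-cut-off events and explicit states generated is then within a constant factor of the best of the three, and in particular is always $O(K)$.

## 5. Livelocks and LTL

Let $V\subseteq T$ be a set of *visible* transitions, and let $M\subseteq V$ be a set of *monitors*. A *livelock* is an infinite run from $I$ in which some monitor is followed only by invisible transitions. As in [EH08], we assume that the visible occurrences in any configuration with start in $I$ are totally ordered.

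**Theorem 5.1.** The existence of a livelock can be decided by an always-correct randomized algorithm that builds two prefixes of size at most $nK$ and, in expectation, $O(\log (2K))$ prefixes of size at most $2K$.

*Proof.* Let $I'$ be the set of states of events with start in $I$ and label in $M$. By Proposition 2.3, one prefix of size at most $nL$ gives $I'$. We claim that a livelock exists if and only if an infinite run of invisible transitions starts in $I'$.

Given such a run, put in front of it a linearization of the corresponding event. This linearization ends with the monitor, so we obtain a livelock.

Conversely, let $\sigma t\tau$ be a livelock, where $t\in M$ and $\tau$ is infinite and invisible. Write the trace of $\sigma t$ as $xy$, where $x$ is the past of this occurrence of $t$. The occurrences in $y$ are incomparable with $t$, and hence invisible. So $x$ leads to a state in $I'$, from which the invisible run $y\tau$ starts.

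If $I'$ is empty, there is no livelock. Otherwise, delete the visible transitions, take $I'$ as the set of initial states, and let $R$ consist of all remaining transitions. This product has at most $K$ reachable states, and Theorem 2.6 applies. ∎

For LTL we use the reduction of Esparza and Heljanko [EH00; EH08, Ch. 8]. From a product and an LTL formula without the next operator, it constructs a *synchronized product* with an additional tester component, together with sets $R$, $V$ and $M$. The tester takes part in all transitions of $R\cup V$. Some infinite run of the original product violates the formula if and only if, in the synchronized product, $R$ is repeatedly executable or there is a livelock. Theorems 2.6 and 5.1 now give:

**Corollary 5.2.** Let the synchronized product have $n$ components and $K$ reachable states. Then next-free LTL model checking can be carried out with prefixes of size $O(nK)$ each, and of expected total size $O((n+\log K)K)$.

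## 6. Conclusions and outlook

We showed that repeated executability, livelocks and next-free LTL can be decided with unfolding prefixes whose size is linear in the number of reachable states. For sequential acceptance, a negative answer to repeated executability has a tableau that obeys the same bound $K$ as a prefix for reachability. Sampling the restart states also gives a subquadratic bound in terms of the size of reachability prefixes.

Some questions remain. The total size in Theorem 2.6 carries a logarithmic factor, which we removed only by running an explicit-state search alongside. We do not know whether $O(nL+W)$ events suffice in total, or whether a near-linear total can be reached deterministically. It is also open whether the exponent $3/2$ in Theorem 3.5 can be lowered. Finally, the algorithms have not been implemented, and their practical merit remains to be evaluated.

## A. Appendix: The adequate order

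*Proof of Lemma 1.2.* Fix a total order on $T$. Compare words over $T$ first by length and then lexicographically. This is a well-order, and appending the same word to two words preserves their comparison.

For a trace $x$, let $x|_i$ be the word formed by the occurrences in which component $i$ takes part. Associate with a configuration $(s,x)$ the tuple
$$\bigl(\mathrm{pos}_J(s),\ |x|,\ x|_1,\ \dots,\ x|_n\bigr),$$
and let $\prec$ compare these tuples lexicographically.

Any two dependent transitions share a component. By the projection lemma for traces [DR95], the words $x|_1,\dots,x|_n$ therefore determine $x$. So different configurations have different tuples. A finite lexicographic product of well-orders is a well-order, and hence so is $\prec$.

Properties (1) and (2) hold by construction. Extending two configurations by $y$ leaves their starts unchanged, adds $|y|$ to both lengths, and appends $y|_i$ to both $i$-th projections. This preserves equality and strict inequality in every coordinate, which proves (3). ∎
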